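\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ubl}{Upper Bound Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vO}{\mathbf{0}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Beta}{Beta}

\title{A short proof of cut-off in the uniform plane Kac walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J05, 60B15, 43A75}
\keywords{Random walk on a group, cut-off phenomenon, character theory, knot insertion}

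\begin{document}

\begin{abstract}
Hough and Jiang proved that the walk on $SO(2n+1)$ which rotates by a random angle in a uniformly random $2$-plane has a total variation cut-off, with a window of order $n$. We give a short elementary proof, which is uniform in the law of the angle. A three-term identity expresses every character ratio at a plane rotation as an average of Gegenbauer polynomials. Convexity then gives one estimate valid for all representations, angles and ranks, and this replaces the saddle point analysis of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Kac's walk \cite{Kac} on the special orthogonal group $SO(N)$ moves by rotating a random coordinate plane through a random angle; for recent work on its mixing time see \cite{PS,Liu,Jiang26}. If the plane is instead uniform among all $2$-planes of $\R^N$, the steps become conjugation invariant and the walk can be studied with characters. This is the \emph{uniform plane Kac walk}, introduced for a fixed angle by Rosenthal \cite{Rosenthal}. Its mixing time was determined by Hough and Jiang \cite{HJ}, and our aim is to give a simpler proof of their main theorem.

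As in \cite{HJ}, we take $N=2n+1$ with $n\geq 1$. Let $\nu$ be the Haar probability measure on $SO(N)$, and let $R_\theta$ be the rotation by $\theta$ in the first two coordinates. Write $\mu_\theta$ for the law of $UR_\theta U^{-1}$, where $U$ has law $\nu$. Given a Borel probability measure $\xi$ on $[0,\pi]$, the walk has step distribution $\mu_\xi=\int\mu_\theta\,d\xi(\theta)$. Started from the identity, its law after $t$ steps is $\mu_\xi^{*t}$. We set
\[
 \sigma=\sigma(\theta)=\sin\frac\theta2,\qquad \xi(\sigma^2)=\int\sigma^2\,d\xi,\qquad
 \|\mu-\nu\|_\TV=\sup_{B\text{ Borel}}|\mu(B)-\nu(B)|.
\]

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $n\geq1$, let $\xi\neq\delta_0$ be a Borel probability measure on $[0,\pi]$, and let $t\geq0$ be an integer. Define $c\in\R$ by
\[
 t=\frac{n(\log n+c)}{2\xi(\sigma^2)}.
\]
Then
\[
 \Big|\,\big\|\mu_\xi^{*t}-\nu\big\|_\TV-\one(c<0)\Big|\leq Ce^{-|c|/16}.
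\]
\end{theorem}

This is \cite[Theorem 1.1]{HJ}, with an explicit error term which does not depend on $\xi$. Taking $\xi=\delta_\theta$ gives \cite[Theorem 1.2]{HJ}, which settled Rosenthal's conjecture, and removes the hypothesis $\theta\geq(\log n)/\sqrt n$ made there. The upper bound comes from the following statement about prescribed angles, in which the $L^2$ norm is that of the density with respect to $\nu$.

\begin{theorem}\label{fixed}
Let $s\geq 2$, and let $\theta_1,\dots,\theta_t\in[0,\pi]$ satisfy
\[
 \sum_{i=1}^t\sigma^2(\theta_i)\geq\frac N4(\log n+56+s).
\]
Then $\mu=\mu_{\theta_1}*\cdots*\mu_{\theta_t}$ satisfies $\|\mu-\nu\|_\TV\leq\frac12\|\mu-\nu\|_{L^2}\leq2^{-s/2}$.
\end{theorem}

Rosenthal proved the lower bound for every fixed angle and the matching upper bound for $\theta=\pi$. Porod \cite{Porod} treated random reflections, and Jiang \cite{Jiang11} gave a polynomial upper bound for general angles. The difficulty in the sharp upper bound is that the character ratio at $R_\theta$ is an oscillating sum. Hough and Jiang write this sum as a contour integral and apply the saddle point method. They use different arguments for four size ranges of representations, and a further one for $\theta$ near $\pi$. Recently Avni, Glazer, Keevash and Lifshitz \cite{AGKL} obtained character bounds for arbitrary elements of the classical compact groups, with cut-off for a wide family of conjugacy class walks. Their theorem is much more general and has a long proof. It locates the cut-off up to a factor $1+o(1)$, while Theorem \ref{main} requires a factor $1+O(1/\log n)$.

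Our method is to reduce to a one-parameter family of representations. Let $r_\va(\theta)$ be the character ratio at $R_\theta$ for the highest weight $\va=(a_1\leq\dots\leq a_n)$. We show that $r_\va$ is a convex combination of the ratios for the weights $(k,\dots,k)$, and that certain product bounds pass from these weights to all others. For $(k,\dots,k)$ the ratio is a Gegenbauer polynomial, which we bound by Jensen's inequality. One outcome is
\begin{equation}\label{product}
 |r_\va(\theta)|\leq\prod_{j=1}^n\frac{w+j-\frac12}{w+j-\frac12+a_j},\qquad w=\frac N2\cot^2\frac\theta2,\quad 0<\theta\leq\pi .
\end{equation}
Apart from standard representation theory, including Weyl's character and dimension formulas, the paper is self-contained.

Several ingredients come from earlier work. The Fourier method is that of Diaconis and Shahshahani \cite{DS}. Formula \eqref{rosenthal} and the lower bound argument are Rosenthal's. From \cite{HJ} we take the plan of comparing each character ratio with a power of the dimension, the factorization of the dimension used in the appendix, and the device of conditioning on the angles. The three-term identity \eqref{threeterm} is the knot insertion rule for divided differences and B-splines \cite{Boehm}; for the early history of such recurrences see \cite{dBP}. A link between these characters and discrete splines was found by Olshanski \cite{Olshanski}, who expands them in characters of a smaller group. The integral in Lemma \ref{laplace} is the classical Laplace-type integral for Gegenbauer polynomials \cite[\S4.10]{Szego}. What we add is the comparison with the weights $(k,\dots,k)$, the resulting bounds, and a matching estimate for the dimension.

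\subsection*{List of notations}
\begin{itemize}
\item $\va=(a_1,\dots,a_n)$, with integers $0\leq a_1\leq\dots\leq a_n$, is a highest weight, and $\ta_j=a_j+j-\frac12$.
\item $\chi_\va$ is the character, $d_\va$ the dimension, and $r_\va(\theta)=\chi_\va(R_\theta)/d_\va$.
\item $\HH=\{\frac12,\frac32,\frac52,\dots\}$. For $A=\{\ta_1,\dots,\ta_n\}\subset\HH$ we also write $r_A$ for $r_\va$.
\item $I_k=\{k+\frac12,\dots,k+n-\frac12\}$, for $k\geq0$, is called a \emph{block}. It corresponds to $\va=(k,\dots,k)$.
\end{itemize}

\section{Background on representation theory}

The irreducible representations of $SO(2n+1)$ are indexed by the weights $\va$, or equivalently by the $n$-element subsets $A$ of $\HH$. The trivial representation is $\va=\vO$. For a conjugation invariant probability measure $\mu$ put $\hat\mu(\va)=d_\va^{-1}\int\chi_\va\,d\mu$. These coefficients are multiplicative under convolution, and $\hat\mu_\theta(\va)=r_\va(\theta)$. The Peter--Weyl theorem and Cauchy--Schwarz give the following standard bound \cite{DS,Rosenthal}.

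\begin{ubl}
If $\mu$ is a conjugation invariant probability measure and the sum below is finite, then $\mu$ has an $L^2$ density and
\[
 4\|\mu-\nu\|_\TV^2\leq\|\mu-\nu\|_{L^2}^2=\sum_{\va\neq\vO}d_\va^2\,|\hat\mu(\va)|^2 .
\]
\end{ubl}

Weyl's formulas \cite[\S24.2]{FH} for the character at the torus element with angles $\theta_1,\dots,\theta_n$, and for the dimension, are
\begin{gather}
 \chi_\va(\theta_1,\dots,\theta_n)=\frac{\det[\sin(\ta_i\theta_j)]}{\det[\sin((i-\frac12)\theta_j)]},\label{weylchar}\\
 d_\va=\prod_{i\leq j}\Big(1+\frac{a_i+a_j}{i+j-1}\Big)\prod_{i<j}\Big(1+\frac{a_j-a_i}{j-i}\Big).\label{weyldim}
\end{gather}
We include a derivation of Rosenthal's formula, since it also gives a convenient way to recognize a character ratio. Let $V_A$ be the real span of the functions $\theta\mapsto\sin x\theta$, $x\in A$.

\begin{lemma}\label{characterize}
The ratio $r_A$ is the unique continuous function $G$ on $[0,\pi]$ such that $G(0)=1$ and $\sigma^{2n-1}G\in V_A$. For $0<\theta\leq\pi$,
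\begin{equation}\label{rosenthal}
 r_A(\theta)=\frac{(2n-1)!}{(2\sigma)^{2n-1}}\sum_{x\in A}\frac{\sin x\theta}{x\prod_{y\in A\setminus\{x\}}(y^2-x^2)} .
\end{equation}
\end{lemma}

\begin{proof}
Since $\sin((i-\frac12)\theta)$ is an odd polynomial of degree $2i-1$ in $\sigma(\theta)$, the denominator in \eqref{weylchar} is a non-zero constant times $\prod_j\sigma(\theta_j)\prod_{i<j}(\sigma^2(\theta_i)-\sigma^2(\theta_j))$. Expand the numerator along its first column. For distinct $\theta_2,\dots,\theta_n\in(0,\pi)$ we find that
\[
 \theta\longmapsto\sigma(\theta)\prod_{j\geq2}\big(\sigma^2(\theta)-\sigma^2(\theta_j)\big)\cdot\chi_\va(\theta,\theta_2,\dots,\theta_n)
\]
lies in the finite dimensional space $V_A$. Letting $\theta_2,\dots,\theta_n\to0$ gives $\sigma^{2n-1}r_A\in V_A$. Also $r_A(0)=1$.

Now let $G$ be as in the statement, and write $\sigma^{2n-1}G=\sum_{x\in A}c_x\,x^{-1}\sin x\theta$. Comparing Taylor coefficients at $0$ gives
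\[
 \sum_{x\in A}c_x(-x^2)^m=\frac{(2n-1)!}{2^{2n-1}}\,\one(m=n-1),\qquad 0\leq m\leq n-1.
\]
This Vandermonde system has a unique solution, and by Lagrange interpolation it is the one in \eqref{rosenthal}.
\end{proof}

\section{Deterministic angles: Proof of Theorem \ref{fixed}}

We measure the size of a representation by $M_\va$, and attach to it an exponent $\gamma_\va\in[\frac12,1]$:
\[
 M_\va=n\sum_{j=1}^n\log\Big(1+\frac{a_j}n\Big),\qquad
 \gamma_\va=\max\Big(\frac12,\ \frac n{n+2M_\va}\Big).
\]
The character ratio and the dimension are both controlled by the product $\gamma_\va M_\va$.

\begin{proposition}\label{ratio}
For all $\va$ and all $\theta\in[0,\pi]$,
\[
 |r_\va(\theta)|\leq\exp\Big(-\frac{4\sigma^2}N\,\gamma_\va M_\va\Big).
\]
\end{proposition}

\begin{proposition}\label{dimension}
For all $\va$ we have $\log d_\va\leq(\log n+56)\,\gamma_\va M_\va$. For $s\geq2$ we have
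\[
 \sum_{\va\neq\vO}e^{-sM_\va}\leq2^{2-s}.
\]
\end{proposition}

Proposition \ref{ratio} is proved in the rest of this section, and Proposition \ref{dimension} in Appendix \ref{app}.

\begin{proof}[Deduction of Theorem \ref{fixed}]
By the two propositions and the hypothesis on the angles,
\[
 d_\va^2\prod_{i=1}^t|r_\va(\theta_i)|^2\leq e^{-2s\gamma_\va M_\va}\leq e^{-sM_\va}.
\]
The sum over $\va\neq\vO$ is at most $2^{2-s}$, and the Upper Bound Lemma applies.
\end{proof}

\subsection{Reduction to blocks}
For a function $g:(0,\infty)\to(0,\infty)$ and a finite set $A\subset\HH$, put
\[
 \Phi_g(A)=\prod_{x\in A}\frac1{g(x^2)} .
\]

\begin{lemma}\label{mixture}
For each $n$-element set $A\subset\HH$ there is a bounded random integer $K\geq0$ such that, for every $\theta\in(0,\pi]$ and every positive concave function $g$,
\[
 r_A(\theta)=\E\,r_{I_K}(\theta),\qquad \E\,\Phi_g(I_K)\leq\Phi_g(A).
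\]
\end{lemma}

\begin{proof}
We use induction on the diameter $\max A-\min A$. If $A$ is a block, take $K$ constant. Otherwise let $x=\min A$ and $z=\max A$, and choose $y\in\HH\setminus A$ with $x<y<z$. Put $B=A\cup\{y\}$, and define $p\in(0,1)$ by $y^2=px^2+(1-p)z^2$.

For $u\in B$, formula \eqref{rosenthal} and the definition of $\Phi_g$ give
\[
 r_{B\setminus\{u\}}(\theta)=\frac{(2n-1)!}{(2\sigma)^{2n-1}}\sum_{b\in B}\frac{(u^2-b^2)\sin b\theta}{b\prod_{b'\in B\setminus\{b\}}(b'^2-b^2)},
 \qquad \Phi_g(B\setminus\{u\})=g(u^2)\,\Phi_g(B).
\]
The first expression is affine in $u^2$, and the second is concave in $u^2$. Since $A=B\setminus\{y\}$, it follows that
\begin{align}
 r_A&=p\,r_{B\setminus\{x\}}+(1-p)\,r_{B\setminus\{z\}},\label{threeterm}\\
 \Phi_g(A)&\geq p\,\Phi_g(B\setminus\{x\})+(1-p)\,\Phi_g(B\setminus\{z\}).\notag
\end{align}
Both $B\setminus\{x\}$ and $B\setminus\{z\}$ have smaller diameter than $A$. Take for $K$ the mixture, with weights $p$ and $1-p$, of the variables attached to these two sets.
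\end{proof}

\subsection{Character ratios of blocks}

\begin{lemma}\label{laplace}
Let $Y$ have density proportional to $(1-y^2)^{n-1}$ on $[-1,1]$. Then
\[
 r_{I_k}(\theta)=\E\Big(\cos\frac\theta2+iY\sin\frac\theta2\Big)^{2k}.
\]
\end{lemma}

\begin{proof}
Call the right side $G(\theta)$. As $G(0)=1$, by Lemma \ref{characterize} it suffices to show that $\sigma^{2n-1}G\in V_{I_k}$. Put $\zeta=e^{i\theta/2}$ and change variable to $z=\cos\frac\theta2+iy\sigma$, so that $(z-\zeta)(z-\bar\zeta)=\sigma^2(1-y^2)$. Up to a real factor depending only on $n$, the function $\sigma^{2n-1}G$ equals
\[
 \frac1{2i}\int_{\bar\zeta}^{\zeta}z^{2k}\big((z-\zeta)(z-\bar\zeta)\big)^{n-1}dz
 =\operatorname{Im}\int_0^{\zeta}z^{2k}\big((z-\zeta)(z-\bar\zeta)\big)^{n-1}dz,
\]
where we used that the integrand is a polynomial with real coefficients. With $z=\zeta u$ the last integral becomes
\[
 \zeta^{2k+1}\int_0^1u^{2k}(u-1)^{n-1}(\zeta^2u-1)^{n-1}du .
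\]
This is a real linear combination of $\zeta^{2k+1},\zeta^{2k+3},\dots,\zeta^{2k+2n-1}$, that is, of the functions $e^{ix\theta}$ with $x\in I_k$. Its imaginary part therefore lies in $V_{I_k}$.
\end{proof}

\begin{lemma}\label{blockbound}
Let $0<\theta\leq\pi$ and $w=\frac N2\cot^2\frac\theta2$. Then
\[
 |r_{I_k}(\theta)|\leq\prod_{j=1}^n\frac{w+j-\frac12}{w+j-\frac12+k}\quad(k\geq0),\qquad
 |r_{I_k}(\theta)|\leq1-\frac{2n}N\sigma^2\quad(k\geq1).
\]
\end{lemma}

\begin{proof}
The variable $\beta=1-Y^2$ has the $\Beta(n,\frac12)$ law, with mean $2n/N$. Taking absolute values in Lemma \ref{laplace} gives
\[
 |r_{I_k}(\theta)|\leq\E(1-\sigma^2\beta)^k .
\]
For $k\geq1$ this is at most $\E(1-\sigma^2\beta)$, which is the second bound.

For the first, let $\beta'$ be independent of $\beta$ with the $\Beta(n+\frac12,w)$ law, taking $\beta'=1$ if $w=0$. The choice of $w$ makes $\E\beta'=\sigma^2$. The product $\beta\beta'$ has the $\Beta(n,w+\frac12)$ law, because its $m$th moment is
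\[
 \frac{(n)_m}{(n+\frac12)_m}\cdot\frac{(n+\frac12)_m}{(n+\frac12+w)_m}=\frac{(n)_m}{(n+\frac12+w)_m},
\]
where $(x)_m=x(x+1)\cdots(x+m-1)$. By Jensen's inequality in $\beta'$, and then the beta integral,
\[
 \E(1-\sigma^2\beta)^k\leq\E(1-\beta\beta')^k=\frac{(w+\frac12)_n}{(w+\frac12+k)_n}.\qedhere
\]
\end{proof}

\subsection{Character ratios of general representations}

\begin{proof}[Proof of Proposition \ref{ratio}]
We may assume $\theta>0$. Write $M=M_\va$, and let $K$ be the variable attached by Lemma \ref{mixture} to $A=\{\ta_1,\dots,\ta_n\}$. We apply that lemma with two choices of $g$.

First take $g(x)=w+\sqrt x$. The first bound of Lemma \ref{blockbound} says that $|r_{I_k}(\theta)|\leq\Phi_g(I_k)/\Phi_g(I_0)$. Averaging over $k=K$ gives $|r_\va(\theta)|\leq\Phi_g(A)/\Phi_g(I_0)$, which is \eqref{product}. Since $w+j-\frac12\leq w+\frac N2=\frac N{2\sigma^2}$, Bernoulli's inequality gives
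\[
 1+\frac{a_j}{w+j-\frac12}\geq1+\frac{2n\sigma^2}N\cdot\frac{a_j}n\geq\Big(1+\frac{a_j}n\Big)^{2n\sigma^2/N}.
\]
Hence
\begin{equation}\label{first}
 |r_\va(\theta)|\leq\exp\Big(-\frac{2\sigma^2}NM\Big).
\end{equation}

Next take $g(x)=x$. Keeping only the term $K=0$ in $\E\,\Phi_g(I_K)$, we get
\[
 \PP(K=0)\leq\frac{\Phi_g(A)}{\Phi_g(I_0)}=\prod_{j=1}^n\Big(1+\frac{a_j}{j-\frac12}\Big)^{-2}\leq e^{-2M/n}\leq\frac n{n+2M}.
\]
The second bound of Lemma \ref{blockbound} now yields
\begin{equation}\label{second}
 |r_\va(\theta)|\leq1-\frac{2n}N\sigma^2\,\PP(K\geq1)\leq\exp\Big(-\frac{4\sigma^2}N\cdot\frac{nM}{n+2M}\Big).
\end{equation}
The proposition is the better of \eqref{first} and \eqref{second}.
\end{proof}

\begin{remark}
For the natural representation, the exponent in \eqref{first} is too small by a factor of two. We use \eqref{first} only when $M_\va\geq n/2$. In that range the dimension is at most $(C\sqrt n)^{M_\va}$ rather than $(Cn)^{M_\va}$, which makes up exactly for the loss.
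\end{remark}

\section{Mixture of rotations: Proof of Theorem \ref{main}}

Put $v=\xi(\sigma^2)$, so that $tv=\frac n2(\log n+c)$. By enlarging $C$ we may assume that $|c|$ exceeds any given absolute constant.

\subsection{The upper bound}
Suppose $c\geq700$. Let $\theta_1,\dots,\theta_t$ be independent with law $\xi$, and set $S=\sum_i\sigma^2(\theta_i)$. Then $\mu_\xi^{*t}=\E[\mu_{\theta_1}*\cdots*\mu_{\theta_t}]$ and $\E S=tv$. The summands of $S$ lie in $[0,1]$, so Chernoff's bound gives
\[
 \PP\Big(S<tv-\frac{nc}4\Big)\leq\exp\Big(-\frac{(nc/4)^2}{2tv}\Big)=\exp\Big(-\frac{nc^2}{16(\log n+c)}\Big)\leq e^{-c/16},
\]
using $\log n+c\leq nc$. Outside this event,
\[
 S\geq\frac n2\log n+\frac{nc}4\geq\frac n2\log n+\frac n4+\frac{3n}4\Big(56+\frac c4\Big)\geq\frac N4\Big(\log n+56+\frac c4\Big),
\]
so Theorem \ref{fixed} applies with $s=c/4$. By the triangle inequality,
\[
 \big\|\mu_\xi^{*t}-\nu\big\|_\TV\leq e^{-c/16}+2^{-c/8}\leq2e^{-c/16}.
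\]

\subsection{The lower bound}
We follow Rosenthal's second moment argument, keeping track of the uniformity in $\xi$. Suppose $c<0$. Since $t\geq0$ we have $n\geq e^{|c|}$, so we may assume that $n$ is large. All implied constants below are absolute.

Let $\chi=\Tr$ be the natural character. Then $\chi^2=1+\chi_-+\chi_+$, where
\[
 \chi_-(X)=\tfrac12\big(\chi(X)^2-\chi(X^2)\big),\qquad\chi_+(X)=\tfrac12\big(\chi(X)^2+\chi(X^2)\big)-1
\]
are the irreducible characters of the exterior square and the traceless symmetric square. Their dimensions add up to $N^2-1$. We have $\chi(R_\theta)=N-4\sigma^2$ and $\chi(R_\theta^2)=N-16\sigma^2+16\sigma^4$. The character ratios of $\chi$, $\chi_-$, $\chi_+$ at $R_\theta$ are therefore
\[
 1-\frac{4\sigma^2}N,\qquad1-\frac{8(N-2)\sigma^2}{N(N-1)},\qquad1-\frac{8\sigma^2}{N-1}+\frac{32\sigma^4}{(N-1)(N+2)}.
\]
Averaged over $\xi$, the first is $\exp(-4v/N+O(v/N^2))$, and the other two are $\exp(-8v/N+O(v/N^2))$. Put $\eta=(\log n)/n$, so that $tv/N^2=O(\eta)$. Under $\mu_\xi^{*t}$ we obtain
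\[
 m:=\E\chi=Ne^{-4tv/N}(1+O(\eta)),\qquad\E\chi^2=1+(N^2-1)e^{-8tv/N}(1+O(\eta)).
\]
Thus $\operatorname{Var}\chi\leq1+O(\eta m^2)$. Also $m\geq e^{|c|}$, because $4tv/N\leq\log n+c$ and $N>2n$.

Under $\nu$, the function $\chi$ has mean $0$ and variance $1$. Applying Chebyshev's inequality to the event $\{\chi>m/2\}$ under both measures, we conclude that
\[
 \big\|\mu_\xi^{*t}-\nu\big\|_\TV\geq1-\frac8{m^2}-O(\eta)\geq1-O\big(e^{-|c|/2}\big),
\]
since $\eta=O(n^{-1/2})$. This completes the proof of Theorem \ref{main}.\qed

\section{Open problems}
We leave two questions about the reach of the method.
\begin{itemize}
\item Hough and Jiang also prove a separate theorem on cut-off in $L^2$ for random angles \cite[Theorem 1.3]{HJ}, which we have not reproved. Does Lemma \ref{mixture}, with other choices of $g$, give a short proof of it?
\item Is there an analogue of Lemma \ref{mixture} for elements which rotate several planes at once?
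\end{itemize}

\appendix
\section{Bounds for dimensions}\label{app}

Here we prove Proposition \ref{dimension}. We write $M=M_\va$ and $\gamma=\gamma_\va$.

\begin{lemma}\label{freeD}
For every integer $D$ with $1\leq D\leq n$,
\[
 \log d_\va\leq M\log\frac nD+4M+D^2 .
\]
\end{lemma}

\begin{proof}
Since $(1+x/j)^j$ is non-decreasing in $j$ for $x\geq 0$, the first product in \eqref{weyldim} is at most
\[
 \prod_j\Big(1+\frac{2a_j}j\Big)^j\leq\prod_j\Big(1+\frac{a_j}n\Big)^{2n}=e^{2M}.
\]
For the second product put $b_j=n\log(1+a_j/n)$. The $b_j$ are non-negative and non-decreasing, and their sum is $M$. For $i<j$ the mean value theorem gives $a_j-a_i\leq e^{b_j/n}(b_j-b_i)$. Moreover $\prod_{i<j}e^{b_j/n}\leq e^M$. Grouping the pairs according to $h=j-i$, we get
\[
 \log d_\va\leq3M+\sum_{h=1}^{n-1}\Sigma_h,\qquad\Sigma_h=\sum_{j=h+1}^n\log\Big(1+\frac{b_j-b_{j-h}}h\Big).
\]
Clearly $\Sigma_h\leq M/h$, so the terms with $h>D$ contribute at most $M\log(n/D)$.

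For the remaining terms let $\epsilon_j=\min(1,(n+1-j)/D)$ for $j\leq n$, and $\epsilon_j=0$ for $j>n$. For $x\geq0$ and $0<\epsilon\leq1$ we have $1+x\leq(1+\epsilon x)/\epsilon$, and so $\log(1+x)\leq\epsilon x+\log(1/\epsilon)$. Use this with $\epsilon=\epsilon_j$ in the $j$th term of $\Sigma_h$, and collect the coefficient of each $b_j$. Since $\epsilon_j-\epsilon_{j+h}\leq h/D$, this gives
\[
 \Sigma_h\leq\frac1h\sum_{j=1}^n(\epsilon_j-\epsilon_{j+h})\,b_j+\sum_{j=1}^n\log\frac1{\epsilon_j}\leq\frac MD+\log\frac{D^D}{D!}\leq\frac MD+D .
\]
Hence the terms with $h\leq D$ contribute at most $M+D^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dimension}]
The dimension bound is trivial for $\va=\vO$, so let $\va\neq\vO$. From $(1+k/n)^n\geq1+k$ we get $M\geq\log2>\frac12$. Take $D=\lceil n^{1-\gamma}\rceil$ in Lemma \ref{freeD}. Then $\log(n/D)\leq\gamma\log n$. By the definition of $\gamma$, we have $0\leq2(1-\gamma)\leq\min(1,4M/n)$, so Bernoulli's inequality gives
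\[
 D^2\leq4n^{2(1-\gamma)}\leq4\big(1+2(1-\gamma)n\big)\leq4(1+4M)\leq24M.
\]
Therefore $\log d_\va\leq\gamma M\log n+28M\leq(\log n+56)\,\gamma M$.

For the sum, note that $e^{-M_\va}\leq\prod_j(1+a_j)^{-1}$, and that $\va$ is determined by the number of times each integer $k\geq1$ occurs in it. Hence
\[
 \sum_\va e^{-2M_\va}\leq\prod_{k\geq1}\Big(1-\frac1{(k+1)^2}\Big)^{-1}=2 .
\]
The term $\va=\vO$ contributes $1$, and every other term has $M_\va\geq\log2$. It follows that $\sum_{\va\neq\vO}e^{-sM_\va}\leq2^{2-s}$ for $s\geq2$.
\end{proof}

\end{document}
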